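\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\be{{\boldsymbol\varepsilon}}
\def\go{g^{\rm o}}
\def\gi{g^{\rm i}}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\fU{\mathfrak U}
\def\fV{\mathfrak V}
\def\fE{\mathfrak E}
\def\fL{\mathfrak L}
\def\fN{\mathfrak N}
\def\fR{\mathfrak R}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\capa}{Cap}

\title{The Dirichlet problem in a domain with a small hole\\ close to a curved boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for the Laplace equation in a domain of $\R^n$ with a hole of size $\e_1\e_2$ at distance of order $\e_1$ from the boundary. Convergent expansions of the solution are known when the boundary is flat near the hole. We obtain them for every real analytic boundary, and we show that no other smooth boundary admits them. For $n\ge3$, the solution is a real analytic function of $\e_1$, $\e_2$, and $\e_1^n\e_2^{n-2}\log\e_1$. The third variable is needed for generic boundaries. For $n=3$, it can be dropped if and only if the boundary is locally a plane or a sphere. For $n=2$, the term $\log\e_1$ never occurs, and one formula, rational in $\log\e_2$, covers all regimes. The proofs use complex scaling of the Green's function and a residue formula for its logarithmic part.
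\end{abstract}

\section{Introduction}

Domains with small holes serve as models of bodies with cavities or defects. Solutions of elliptic problems in such domains are usually described by asymptotic series (see, {\it e.g.}, Maz'ya, Nazarov, and Plamenevskij \cite{MNP}), and it is a separate question whether these series converge. Lanza de Cristoforis \cite{La} proved convergence for a hole that shrinks to an interior point. Bonnaillie-No\"el, Dalla Riva, Dambrine, and Musolino \cite{BDDM} proved it for a hole that shrinks to a boundary point near which the boundary is flat. In this paper we remove the flatness assumption.

Let $n\ge2$, $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$, and $B_r=\{|x|<r\}$. We fix a bounded connected open set $\Omega\subset\R^n$ such that, for some $r_*>0$,
\begin{equation}\tag{$H_1$}\label{H1}
\Omega\cap B_{r_*}=\{x\in B_{r_*}:x_n>\phi(x')\},\qquad \phi(0)=0,\quad\nabla\phi(0)=0 .
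\end{equation}
We write $\Sigma=\partial\Omega\cap B_{r_*}$ and $\Omega^r=\Omega\cap B_r$, and we assume that
\begin{equation}\tag{$H_2$}\label{H2}
\text{$\phi$ is real analytic near $0$.}
\end{equation}
Nothing is required of the rest of $\partial\Omega$. The shape of the hole is an arbitrary nonempty bounded open set $\omega$. Given $p\in\R^n_+$ and $\be=(\e_1,\e_2)$, we set
\[
\ell_\be(X)=\e_1(p+\e_2X),\qquad \omega_\be=\ell_\be(\omega),\qquad \Omega_\be=\Omega\setminus\overline{\omega_\be}.
\]
We fix any $\e_2^*>0$ with $p+\e_2^*\overline\omega\subset\R^n_+$ and put $J=[0,\e_2^*]$. We call $\be$ \emph{admissible} if $0<\e_2\le\e_2^*$ and $\e_1$ is positive and below a threshold independent of $\e_2$. For such $\be$ we consider
\begin{equation}\label{bvp}
\Delta u=0\ \text{ in }\Omega_\be,\qquad u=\go\ \text{ on }\partial\Omega,\qquad u=\gi\circ\ell_\be^{-1}\ \text{ on }\overline{\omega_\be},
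\end{equation}
where $\gi\in H^1(\R^n)$, $\go\in H^1(\Omega)$, and, as in \cite{BDDM},
\begin{equation}\tag{$H_3$}\label{H3}
\text{the trace of $\go$ on $\Sigma$ is real analytic near $0$.}
\end{equation}
The solution $u_\be\in H^1(\Omega)$ is the variational one. It is harmonic in $\Omega_\be$, and $u_\be-g\in H^1_0(\Omega_\be)$ for any $g\in H^1(\Omega)$ equal to $\go$ near $\partial\Omega$ and to $\gi\circ\ell_\be^{-1}$ near $\overline{\omega_\be}$. We denote by $u_0$ the solution in $\Omega$ with datum $\go$. We ask how $u_\be$ depends on $\be$ as $\e_1\to0$.

\subsection{A toy problem}

Let $n=2$ and $p=(0,1)$, and let $\Omega$ and $\omega$ be the unit disks centered at $p$ and at $0$. If $\go=0$ and $\gi=1$ near $\overline\omega$, the formula for the capacity of an eccentric annulus gives
\[
\int_{\Omega_\be}|\nabla u_\be|^2dx=\frac{-2\pi}{\log\e_2-\log\big(a+\sqrt{a^2-\e_2^2}\,\big)},\qquad a=1-\tfrac12\e_1(1-\e_2^2).
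\]
Although the boundary is curved, $\log\e_1$ does not appear. We shall see that this is always so in the plane, and exceptional in higher dimensions.

\subsection{Earlier work and methodology}

For $\phi=0$ and sets of class $C^{1,\alpha}$, it is proved in \cite[Thm.~1.2]{BDDM} that $u_\be$ is real analytic in $\be$ when $n\ge3$. A global representation of $u_\be$ is given in \cite{BDDM2}. For $n=2$, \cite[Thm.~1.3]{BDDM} expresses $u_\be$ through $\be$, $1/\log(\e_1\e_2)$, and $\log\e_1/\log(\e_1\e_2)$, along curves on which the last quotient has a limit $\lambda<1$. The case of fixed $\e_2$ is treated separately there. Costabel, Dalla Riva, Dauge, and Musolino \cite{CDDM,CDDM2} obtain convergent expansions for perturbations of plane sectors and of cones, with no regularity assumptions in \cite{CDDM2}. In all these works the unperturbed domain is invariant under dilations near the limit point. A curved boundary does not have this property.

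We follow the functional analytic approach of \cite{La}, and we take from \cite{BDDM} the idea of using a Green's function as the kernel of the potentials. In our case this is the Green's function $G$ of $\Omega$ itself, so we need a convergent expansion of $G$ at a boundary point (Theorem \ref{green}). The form of this expansion is expected. Engli\v s \cite{En} described the boundary singularities of Poisson and singular Green kernels of smooth domains, and showed by examples that logarithms can occur. He also points out that the analytic case is essentially covered by the calculus of Boutet de Monvel \cite{Bo}. We give a direct proof of the statement that we need by complex scaling, a device from spectral theory \cite{AC,SZ}. We rotate a neighborhood of the origin in $\mathbb C^n$ through the angle $2\pi$, and the logarithmic term is the monodromy of $G$. To compute it we use Rayleigh's expansion in powers of $\phi$ (cf.\ Craig and Sulem \cite{CS}).

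\subsection{Main results}

Let $\Omega'\subset\Omega$ be open with $0\notin\overline{\Omega'}$, and let $\omega'$ be a bounded open set with $p+\e_2^*\overline{\omega'}\subset\R^n_+$. Except in Theorem \ref{T3}, we assume \eqref{H1}--\eqref{H3}.

\subsubsection{Dimension $n\ge3$}

\begin{thm}\label{T1}
Let $n\ge3$. There are real analytic maps $\fU,\fV,\fE$ from a neighborhood of $\{0\}\times J\times\{0\}$ in $\R^3$ to $H^1(\Omega')$, $H^1(\omega')$, and $\R$, such that, for admissible $\be$ and
\begin{equation}\label{tau}
\tau=\e_1^n\e_2^{n-2}\log\e_1,
\end{equation}
we have
\begin{gather*}
(u_\be-u_0)_{|\Omega'}=\e_1^{n-1}\e_2^{n-2}\,\fU[\be,\tau],\qquad (u_\be\circ\ell_\be)_{|\omega'}=\fV[\be,\tau],\\
\int_{\Omega_\be}|\nabla u_\be|^2dx=\int_\Omega|\nabla u_0|^2dx+(\e_1\e_2)^{n-2}\,\fE[\be,\tau].
\end{gather*}
\end{thm}

\subsubsection{Dimension $n=2$}

\begin{thm}\label{T2}
Let $n=2$. There are real analytic maps $\fR,\fU_j,\fV_j,\fE_j$ $(j=0,1)$ from a neighborhood of $\{0\}\times J$ in $\R^2$ to $\R$, $H^1(\Omega')$, $H^1(\omega')$, and $\R$, such that, for admissible $\be$, the number $\delta=1/(\log\e_2+\fR[\be])$ is well defined and negative, and
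\begin{gather*}
(u_\be-u_0)_{|\Omega'}=\e_1\big(\fU_0[\be]+\delta\,\fU_1[\be]\big),\qquad (u_\be\circ\ell_\be)_{|\omega'}=\fV_0[\be]+\delta\,\fV_1[\be],\\
\int_{\Omega_\be}|\nabla u_\be|^2dx=\int_\Omega|\nabla u_0|^2dx+\fE_0[\be]+\delta\,\fE_1[\be].
\end{gather*}
\end{thm}

This is stronger than the results of \cite{BDDM} also for $\phi=0$. It holds for all admissible $\be$ at once, including the regime $\lambda=1$, and it shows that the two logarithmic variables of \cite{BDDM} enter only through $1/\log\e_2$. Under the regularity assumptions of \cite{BDDM}, both theorems also hold in $C^{1,\alpha}$ norms (Remark \ref{schauder}).

\subsubsection{Optimality}

Assumption \eqref{H2} cannot be weakened within the class of smooth boundaries.

\begin{thm}\label{T3}
Assume \eqref{H1} with $\phi\in C^\infty$. Let $\go=0$, $\gi=1$ near $\overline\omega$, and $x\in\Omega$. Suppose that for every $p\in\R^n_+$ and small $\be$, the value $u_\be(x)$ has the form given in Theorem \ref{T1} or \ref{T2}, with functions that are real analytic near the origin. Then \eqref{H2} holds.
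\end{thm}

For $n\ge3$, it remains to decide when $\tau$ can be dropped. We say that $\Sigma$ is \emph{log-free} if, for $\go=0$, every $\gi\in C_c^\infty(\R^n)$, and every $x\in\Omega$, the function $\be\mapsto u_\be(x)$ has a real analytic continuation to a neighborhood of $(0,0)$.

\begin{thm}\label{T4}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] $\Sigma$ is log-free if and only if the kernel $b$ of Theorem \ref{green} vanishes identically. In that case $\fU,\fV,\fE$ do not depend on $\tau$, whatever the data.
\item[(ii)] There is a nonzero polynomial $\beta$ in the derivatives of $\phi$ at $0$ of order at most $n+1$ such that, for $\go=0$ and $\gi=1$ near $\overline\omega$,
\[
\partial_\tau\fU[0]=-\beta\,p_n^3\capa(\overline\omega)^2\,\partial_{y_n}G(\cdot,0).
\]
In particular, $\Sigma$ is not log-free if $\beta\ne0$. For $n=3$, the number $64\pi\beta$ is the value at $0$ of the Willmore expression $W=\Delta_\Sigma\mathsf H+2\mathsf H(\mathsf H^2-\mathsf K)$. Here $\mathsf K$ is the Gauss curvature and $\mathsf H$ the mean curvature, with $\mathsf H(0)=\frac12\Delta\phi(0)$.
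\item[(iii)] For $n=3$, $\Sigma$ is log-free if and only if it coincides near $0$ with a plane or a sphere.
\end{enumerate}
\end{thm}

Thus in $\R^3$ the conclusion of \cite[Thm.~1.2]{BDDM} extends to spheres and to no other curved analytic boundary. Statement (iii) is analogous to Ramadanov's conjecture on the logarithmic term of the Bergman kernel (see Ponge \cite{Po} for another analog, on manifolds without boundary). We have not obtained such a classification for $n\ge4$.

\subsection{Structure of the paper}

Section \ref{S2} is devoted to the Green's function. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S5}. Section \ref{S6} contains closing remarks, and the Appendix contains a residue computation.

\section{Preliminaries of potential theory}\label{S2}

Let $\Gamma$ be the usual fundamental solution of $-\Delta$, with $\Gamma(x)=-\frac1{2\pi}\log|x|$ if $n=2$. We write $G(x,y)=\Gamma(x-y)+H(x,y)$ and $y^*=(y',-y_n)$. We denote by $T_0:H^{-1}(\Omega)\to H^1_0(\Omega)$ the inverse of $-\Delta$. All pairings are bilinear.

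We use two standard facts. First, a harmonic function of class $H^1$ with real analytic trace on a real analytic part of the boundary extends analytically across that part (Morrey and Nirenberg \cite{MN}). In particular, $u_0$ extends analytically to a neighborhood of $0$. Second, the coefficients of an asymptotic expansion $\sum c_{jk}t^j\log^kt$ as $t\to0^+$, with finitely many $k$ for each $j$, are unique.

\subsection{Harmonic functions that vanish on $\Sigma$}

For small $r$, let $\cH_r$ be the space of complex harmonic functions in $L^2(\Omega^r)$ that belong to $H^1(\Omega^{r'})$ for all $r'<r$ and vanish on $\Sigma\cap B_r$. It is closed by Caccioppoli's inequality.

\begin{lem}\label{kernel}
There are $\rho>0$ and a holomorphic map $y\mapsto\kappa_y$ from $\{y\in\mathbb C^n:|y|<\rho\}$ to $\cH_r$ such that $u(y)=\langle u,\kappa_y\rangle$ for $u\in\cH_r$ and $y\in\Omega^\rho$. If $T$ is a bounded symmetric operator on $L^2(\Omega^r)$ with range in $\cH_r$, then its kernel extends holomorphically to a neighborhood of $(0,0)$. The extension is symmetric, harmonic in each variable, and zero for $x\in\Sigma$.
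\end{lem}

\begin{proof}
The sets $\{u:|\partial^\alpha u(0)|\le j^{|\alpha|+1}\alpha!\ \ \forall\alpha\}$, $j\in\mathbb N$, are closed, convex, and symmetric, and they cover $\cH_r$. By Baire's theorem, $|\partial^\alpha u(0)|\le Cj^{|\alpha|}\alpha!\,\|u\|$ for some $j$ and all $u$. The Taylor series at $0$ and the Riesz theorem now give $\kappa_y$.

Let $\Pi$ be the orthogonal projection onto $\cH_r$. By symmetry, $T=\Pi T\Pi$. Moreover, $\Pi g=\int g(y)\kappa_y\,dy$ if $g$ is supported in $\Omega^\rho$. Hence the kernel of $T$ on $\Omega^\rho\times\Omega^\rho$ is $\langle\kappa_x,T\kappa_y\rangle$.
\end{proof}

If $x\in\Omega\setminus\overline{B_r}$, then $G(x,\cdot)\in\cH_r$, so that $G(x,y)=(T_0\kappa_y)(x)$. Therefore
\begin{equation}\label{far}
y\mapsto G(\cdot,y)_{|\Omega'}\in H^1(\Omega')\ \text{ is real analytic near $0$ and vanishes at $y=0$.}
\end{equation}

\subsection{The Green's function near a boundary point}

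\begin{thm}\label{green}
There are real analytic functions $b$ near $(0,0)\in\R^n\times\R^n$ and $A$ near $\{0\}\times\R^n_+\times\R^n_+$ such that, for $X,Y$ in a compact subset of $\R^n_+$ and small $t>0$,
\begin{equation}\label{exp}
t^{n-2}G(tX,tY)=\Gamma(X-Y)+A(t,X,Y)+t^{n-2}\log t\;b(tX,tY).
\end{equation}
We have $A(0,X,Y)=-\Gamma(X-Y^*)$. The kernel $b$ is symmetric, harmonic in each variable, and zero for $x\in\Sigma$. If $n=2$, then $b=0$.
\end{thm}

\begin{proof}
Let $n=2$, and let $f$ be the local inverse of the holomorphic map $w\mapsto w+i\phi(w)$. By Lemma \ref{kernel}, the difference
\[
G(x,y)-\frac1{2\pi}\log\frac{|f(x)-\overline{f(y)}|}{|f(x)-f(y)|}
\]
is analytic near $(0,0)$ and vanishes there. The functions $(f(tX)-f(tY))/(t(X-Y))$ and $(f(tX)-\overline{f(tY)})/t$ are analytic, and at $t=0$ they equal $1$ and $X-\overline Y$. This proves the theorem for $n=2$. From now on, $n\ge3$.

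\medskip\noindent{\it First step: complex scaling.}
Fix $\gamma\in\,]0,\frac12[$ and let $\cC=\{x_n>2\gamma|x|\}$. Take $\psi:\R^n\setminus\{0\}\to[0,1]$ smooth and homogeneous of degree $0$, with $\psi=0$ on $\cC$ and $\psi=1$ on $\{x_n<\gamma|x|\}$. Given small $\eta,r_0>0$, there are $r_1>0$ and $\chi\in C^\infty_c(B_{r_0};[0,1])$ with $\chi=1$ on $B_{r_1}$ and $|x||\nabla\chi|\le\eta$. For $z\in\mathbb C$, $|z|<8$, put $\lambda=e^{z\chi(x)}$ and
\[
\Phi_z(x)=\lambda x+\psi(x)\big(\phi(\lambda x')-\lambda\phi(x')\big)e_n ,
\]
with $\Phi_z(x)=x$ outside $B_{r_0}$. We use here the holomorphic extension of $\phi$, which vanishes to second order at $0$. Differentiation gives
\[
D\Phi_z=\lambda(I+E_z),\qquad |E_z|\le C|z|(\eta+r_0),
\]
with $C$ independent of $\eta$ and $r_0$. On $H^1_0(\Omega)$ we consider the symmetric bilinear form
\[
a_z(u,v)=\int_\Omega (D\Phi_z)^{-T}\nabla(\lambda^{1-n/2}u)\cdot(D\Phi_z)^{-T}\nabla(\lambda^{1-n/2}v)\,\det D\Phi_z\,dx .
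\]
The powers of $\lambda$ cancel. With $c=(1-n/2)z$, the integrand equals
\[
(I+E_z)^{-T}(\nabla u+cu\nabla\chi)\cdot(I+E_z)^{-T}(\nabla v+cv\nabla\chi)\,\det(I+E_z).
\]
Hardy's inequality $\|u/|x|\|_{L^2}\le\frac2{n-2}\|\nabla u\|_{L^2}$ therefore yields
\[
|a_z(u,v)-a_0(u,v)|\le C(\eta+r_0)\|\nabla u\|_{L^2}\|\nabla v\|_{L^2}.
\]
We fix $\eta$ and $r_0$ so that $C(\eta+r_0)\le\frac12$. Then the solution operator $T_z:H^{-1}(\Omega)\to H^1_0(\Omega)$ of $a_z$ is symmetric, holomorphic in $|z|<8$, and of norm at most $2$.

\medskip\noindent{\it Second step: the kernel of $T_z-T_0$.}
On $\cC\cap B_{r_1}$ we have $E_z=0$ and $\nabla\chi=0$, so $a_z$ is the Dirichlet form there. Hence $T_z-T_0$ has a kernel $k_z(x,y)$ on $(\cC\cap B_{r_1})^2$ that is harmonic in each variable. By the mean value property, $k_z(x,y)=\langle\rho_x,(T_z-T_0)\rho_y\rangle$, where $\rho_x,\rho_y$ are radial mollifiers centered at $x,y$. Thus $k_z$ is holomorphic in $z$. A mollifier of radius $ct$ has $H^{-1}$ norm $O(t^{1-n/2})$, so for every compact $Q\subset\cC$ and small $t$,
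\begin{equation}\label{kbound}
t^{n-2}|k_z(tX,tY)|\le C_Q,\qquad X,Y\in Q,\quad |z|<8 .
\end{equation}

For small real $z$, the map $\Phi_z$ is a small Lipschitz perturbation of the identity, hence bi-Lipschitz. It preserves the sign of $x_n-\phi(x')$ in $B_{r_0}$. Indeed, this quantity is multiplied by $\lambda$ where $\psi=1$, and elsewhere it is positive both before and after the map, since $r_0$ is small. So $\Phi_z(\Omega)=\Omega$. As $\Phi_z(x)=e^zx$ on $\cC\cap B_{r_1}$, a change of variables shows that $T_z$ has the kernel $e^{(n-2)z}G(e^zx,e^zy)$ there. By the homogeneity of $\Gamma$,
\begin{equation}\label{kreal}
H(x,y)+k_z(x,y)=e^{(n-2)z}H(e^zx,e^zy)\qquad\text{for small real }z .
\end{equation}

For $z=2\pi i$, we have $\Phi_z(x)=x$ on the whole of $B_{r_1}$. So $a_{2\pi i}$ is the Dirichlet form on the whole of $\Omega^{r_1}$, and Lemma \ref{kernel} applies to the restriction of $T_{2\pi i}-T_0$ to $\Omega^{r_1}$. We define $b=k_{2\pi i}/(2\pi i)$. This kernel is holomorphic near $(0,0)$ and has the stated properties.

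\medskip\noindent{\it Third step: monodromy.}
For $X,Y\in Q$ and real $s<s_0$, with $-s_0$ large, let $h(s)=e^{(n-2)s}H(e^sX,e^sY)$. This function is bounded by the maximum principle. By \eqref{kreal},
\[
h(s+z)=h(s)+e^{(n-2)s}k_z(e^sX,e^sY)
\]
for small real $z$. By \eqref{kbound}, this formula extends $h$ to a bounded holomorphic function on the half-strip $\{\operatorname{Re}s<s_0,\ |\operatorname{Im}s|<8\}$. Taking $z=2\pi i$, we see that
\[
h(s)-s\,e^{(n-2)s}b(e^sX,e^sY)
\]
is $2\pi i$-periodic. It is also bounded. Hence it is a holomorphic function $A(t,X,Y)$ of $t=e^s$ in a full disk around $0$. Since $A$ is bounded, holomorphic in $t$, and harmonic in $X$ and in $Y$, it is jointly real analytic. This proves \eqref{exp} on $Q$. By uniqueness of the expansion, $b$ and $A$ are real for real arguments and do not depend on $\gamma$ or $Q$.

Finally, $X\mapsto t^{n-2}H(tX,tY)+\Gamma(X-Y^*)$ is harmonic in $\Omega/t$. Its boundary values $\Gamma(X-Y^*)-\Gamma(X-Y)$ tend to $0$ uniformly as $t\to0$. The maximum principle gives $A(0,X,Y)=-\Gamma(X-Y^*)$.
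\end{proof}

\subsection{Invariance of the logarithmic kernel}

After a rigid motion, Theorem \ref{green} attaches a kernel $b^P$ to every point $P\in\Sigma$ near $0$.

\begin{lem}\label{inv}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] The kernel $b$ depends only on the germ of $\Omega$ at $0$. If $\mathsf M$ is a M\"obius map with $\mathsf M(0)\ne\infty$ and conformal factor $|\mathsf M'|$, then the kernel $\tilde b$ of $\mathsf M(\Omega)$ at $\mathsf M(0)$ satisfies
\[
\tilde b(\mathsf Mx,\mathsf My)=\big(|\mathsf M'(x)||\mathsf M'(y)|\big)^{1-n/2}\,b(x,y).
\]
\item[(ii)] If $P\in\Sigma$ is close to $0$, then $b^P=b$ near $(P,P)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{kernel}, the Green's functions of two domains with the same germ differ by a function that is analytic near $(0,0)$. So we may replace $\Omega$ by $\Omega^r$. We may also assume that $\mathsf M(0)=0$ and that $D\mathsf M(0)$ preserves $\R^n_+$. By the Kelvin transform, $G$, $\Gamma$, and hence $H$ obey the stated transformation rule. Since $\mathsf M(tX)/t$ is analytic in $(t,X)$, it suffices to compare the coefficients of $\log t$ in \eqref{exp}.

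(ii) The same $r_0$ and $r_1$ serve in the first step above for all $P$ near $0$. Let $k_z^P$ be the resulting kernels. Fix a small $t>0$, and let $x,y$ be close to $te_n$. We have $P+e^z(x-P)=e^z(x+w)$ with $w=(e^{-z}-1)P$. Thus \eqref{kreal} gives, for small real $z$,
\[
(H+k^P_z)(x,y)=(H+k_z)(x+w,y+w).
\]
The functions $H+k_z$ are harmonic and uniformly bounded near $(te_n,te_n)$, so they extend holomorphically to a fixed complex neighborhood of that point. If $|P|$ is small, both sides are therefore holomorphic in $|z|<8$. At $z=2\pi i$ we have $w=0$. Hence $k^P_{2\pi i}=k_{2\pi i}$ near $(te_n,te_n)$, and then on $\Omega^{r_1/2}\times\Omega^{r_1/2}$ by analyticity.
\end{proof}

\section{Asymptotic behavior of $u_\be$ in dimension $n\ge3$}\label{S3}

\subsection{Defining the operator $\fL$}

Let $\cM$ be the Hilbert space of real distributions in $H^{-1}(\R^n)$ with support in $\overline\omega$. For $\mu\in\cM$ we set
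\[
v_\be[\mu](x)=(\e_1\e_2)^{n-2}\big\langle\mu,G(x,\ell_\be(\cdot))\big\rangle ,
\]
that is, $v_\be[\mu]$ is the image under $T_0$ of $(\e_1\e_2)^{n-2}$ times the push-forward of $\mu$ by $\ell_\be$. It belongs to $H^1_0(\Omega)$ and is harmonic in $\Omega_\be$. By the Hahn--Banach theorem, a function of $H^1_0(\Omega)$ lies in $H^1_0(\Omega_\be)$ exactly when it is annihilated by all elements of $H^{-1}(\Omega)$ supported in $\overline{\omega_\be}$. Hence, in every dimension $n\ge2$, we have $u_\be=u_0+v_\be[\mu]$ if and only if
\begin{equation}\label{eq}
\langle\nu,v_\be[\mu]\circ\ell_\be\rangle=\langle\nu,h[\be]\rangle\quad\forall\nu\in\cM,\qquad\text{where }h[\be]=\gi-u_0\circ\ell_\be .
\end{equation}
By \eqref{H3}, $h[\be]$ is analytic near $\{0\}\times J$, with values in $H^1$ of a neighborhood of $\overline\omega$.

Since $b(0,\cdot)=b(\cdot,0)=0$, the function $B(t,X,Y)=t^{-2}b(tX,tY)$ is analytic. For $n\ge3$, we regard $\tau$ as an independent variable and define
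\[
K[\be,\tau](X,Y)=\big(\e_2^{n-2}A+\tau B\big)(\e_1,\,p+\e_2X,\,p+\e_2Y).
\]
When $\tau$ is given by \eqref{tau}, Theorem \ref{green} shows that
\begin{equation}\label{micro}
v_\be[\mu](\ell_\be(X))=(\Gamma*\mu)(X)+\big\langle\mu,K[\be,\tau](X,\cdot)\big\rangle
\end{equation}
near $\overline\omega\cup\overline{\omega'}$. So \eqref{eq} reads $\fL[\be,\tau](\nu,\mu)=\langle\nu,h[\be]\rangle$, where
\[
\fL[\be,\tau](\nu,\mu)=\langle\nu,\Gamma*\mu\rangle+\langle\nu\otimes\mu,K[\be,\tau]\rangle .
\]

\subsection{Real analyticity and representation theorems}

\begin{prop}\label{Lan}
On a neighborhood of $\{0\}\times J\times\{0\}$, the form $\fL[\be,\tau]$ is coercive on $\cM$ and depends analytically on $(\be,\tau)$. Consequently, so does the solution $\mu[\be,\tau]$ of $\fL[\be,\tau](\cdot,\mu)=\langle\cdot,h[\be]\rangle$.
\end{prop}

\begin{proof}
The kernel $K$ is jointly analytic in all its variables, which gives the analyticity of $\fL$. Let $\e_1=\tau=0$ and $\e_2\in J$. Then $\Gamma(X-Y)+K(X,Y)$ is the Green's function of $\{X:p+\e_2X\in\R^n_+\}$. This set is a half space containing $\overline\omega$, or all of $\R^n$. So $\fL(\mu,\mu)=\int|\nabla w|^2$, where $w$ is the Green potential of $\mu$. Since $-\Delta w=\mu$, a cutoff argument gives $\|\mu\|_{H^{-1}}^2\le C\fL(\mu,\mu)$. Coercivity is an open condition, and inversion of operators is analytic.
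\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For admissible $\be$ and $\tau$ as in \eqref{tau}, we have $u_\be=u_0+v_\be[\mu]$ on all of $\Omega$, with $\mu=\mu[\be,\tau]$. We set
\begin{equation}\label{Udef}
\fU[\be,\tau](x)=\big\langle\mu[\be,\tau],\,\e_1^{-1}G(x,\ell_\be(\cdot))\big\rangle ,
\end{equation}
which is analytic by \eqref{far}. We define $\fV$ as $u_0\circ\ell_\be$ plus the right-hand side of \eqref{micro}. Finally, $\nabla u_0$ and $\nabla v_\be[\mu]$ are orthogonal in $L^2(\Omega)$, and $\int_\Omega|\nabla v_\be[\mu]|^2=(\e_1\e_2)^{n-2}\langle\mu,h[\be]\rangle$ by \eqref{eq}. After subtracting the energy in the hole, we obtain $\fE=\langle\mu,h[\be]\rangle-\int_{\overline\omega}|\nabla\gi|^2$.
\end{proof}

\section{Asymptotic behavior of $u_\be$ in dimension $n=2$}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
Now $b=0$. We put $K[\be](X,Y)=A(\e_1,p+\e_2X,p+\e_2Y)$ and obtain
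\begin{equation}\label{micro2}
v_\be[\mu](\ell_\be(X))=(\Gamma*\mu)(X)+\langle\mu,K[\be](X,\cdot)\rangle-\frac{\log\e_2}{2\pi}\langle\mu,1\rangle .
\end{equation}
Let $\fN[\be](\nu,\mu)=\langle\nu,\Gamma*\mu\rangle+\langle\nu\otimes\mu,K[\be]\rangle$ and $\cM_0=\{\mu\in\cM:\langle\mu,1\rangle=0\}$. For $\e_1=0$ and $\mu\in\cM_0$, the number $\fN(\mu,\mu)$ is the Dirichlet energy of the potential of $\mu$ in a half plane if $\e_2>0$, and in $\R^2$ if $\e_2=0$. As in Proposition \ref{Lan}, $\fN[\be]$ is analytic and coercive on $\cM_0$ near $\{0\}\times J$. So there are unique $\mu_0[\be]\in\cM_0$ and $\mu_1[\be]\in\cM$, analytic in $\be$, such that
\[
\langle\mu_1,1\rangle=1,\qquad \fN(\nu,\mu_1)=0,\qquad \fN(\nu,\mu_0)=\langle\nu,h\rangle\qquad\forall\nu\in\cM_0 .
\]
Put $\fR=-2\pi\fN(\mu_1,\mu_1)$. For admissible $\be$,
\[
-\tfrac1{2\pi}(\log\e_2+\fR[\be])=\int_\Omega|\nabla v_\be[\mu_1]|^2dx>0 .
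\]
Equation \eqref{eq} is diagonal in the decomposition $\cM=\cM_0\oplus\R\mu_1$, and its solution is
\[
\mu=\mu_0-2\pi\delta\,\langle\mu_1,h\rangle\,\mu_1 .
\]
We insert this into \eqref{Udef}, \eqref{micro2}, and the formula for $\fE$. Since $\delta\log\e_2=1-\fR\delta$, all three expressions are affine in $\delta$, with analytic coefficients.
\end{proof}

\begin{rmk}\label{schauder}\rm
Suppose that $\Omega$, $\omega$, and the boundary data are of class $C^{1,\alpha}$, and that $\omega'\cap\overline\omega=\emptyset$. For all values of the parameters, the maps $\fU,\fU_j$ take values in harmonic functions that vanish on $\partial\Omega$. The maps $\fV,\fV_0,\fV_1$ take values in functions harmonic outside $\overline\omega$, with traces $\gi,\gi,0$ on $\partial\omega$. We apply Theorems \ref{T1} and \ref{T2} on slightly larger sets and use the Schauder estimates. This gives analyticity with values in $C^{1,\alpha}(\overline{\Omega'})$ and $C^{1,\alpha}(\overline{\omega'})$.
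\end{rmk}

\section{Optimality of the results}\label{S5}

\subsection{Necessity of an analytic boundary}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a small $\e_1$ and let $\e_2\to0$, so that the hole shrinks to the interior point $\e_1p$. Since $H$ is smooth near $(\e_1p,\e_1p)$, equation \eqref{eq} gives the classical limits
\[
\frac{u_\be(x)}{(\e_1\e_2)^{n-2}}\to\capa(\overline\omega)\,G(x,\e_1p)\quad(n\ge3),\qquad u_\be(x)\log\e_2\to-2\pi G(x,\e_1p)\quad(n=2).
\]
If $n\ge3$, then $\tau\to0$, and $G(x,\e_1p)$ is a constant multiple of $\e_1\fU[\e_1,0,0]$. If $n=2$, then $\fU_0[\e_1,0]=0$, and $G(x,\e_1p)$ is a constant multiple of $\e_1\fU_1[\e_1,0]$. In both cases, $t\mapsto G(x,tp)$ continues analytically across $t=0$, for every $p\in\R^n_+$.

The function $G(x,\cdot)$ is smooth up to $\Sigma$. Let $P_k$ be its homogeneous Taylor polynomials at $0$. The relatively closed sets $\{p:|P_k(p)|\le j^{k+1}\ \forall k\}$ cover $\R^n_+$, so one of them contains a closed ball $Q$. A polynomial of degree $k$ bounded by $1$ on $Q$ is bounded by $C^k$ on the complex unit ball. Hence $v=\sum P_k$ is analytic near $0$. It agrees with $G(x,\cdot)$ near $0$ on the rays through $Q$, and therefore in $\Omega^r$ for small $r$. By Hopf's lemma, $\partial_nv(0)>0$. So $\Sigma=\{v=0\}$ is analytic near $0$.
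\end{proof}

\subsection{A residue formula for $b$}

From now on $n\ge3$ and $d=n-1$. We work with formal series of homogeneous functions of decreasing degree, each of the form $q(\xi)|\xi|^{-j}$ with $\xi\in\R^d$, $q$ a polynomial, and $j\in\mathbb N$. We denote by $\Res a$ the integral over $S^{d-1}$ of the component of $a$ of degree $-d$. It vanishes on derivatives.

Let $N$ be multiplication by $|\xi|$, and let $\phi$ act through its Taylor series as $\phi(i\partial_\xi)$. Thus $N$ raises the degree by one and $\phi$ lowers it by at least two. We define an operator $R$ by
\begin{equation}\label{ray}
\sum_{k\ge0}\frac{(-\phi)^k}{k!}N^k\,R=\sum_{k\ge0}\frac{\phi^k}{k!}N^k\,\frac1{2N}.
\end{equation}
Its part $R_m$ of order $m$ in $\phi$ is given by $R_0=1/(2N)$ and
\begin{equation}\label{rec}
R_m=\sum_{k=1}^{m-1}\frac{(-1)^{k-1}}{k!}\phi^kN^kR_{m-k}+\frac{1-(-1)^m}{2\,m!}\phi^mN^{m-1}.
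\end{equation}
In particular, $R_1=\phi$, $R_2=\phi N\phi$, and $R_3=\phi N\phi N\phi-\frac12\phi^2N^2\phi+\frac16\phi^3N^2$.

\begin{prop}\label{res}
Let $e_y(\xi)=e^{-iy'\cdot\xi-y_n|\xi|}$. As formal power series in $(x,y)$,
\[
b(x,y)=(2\pi)^{-d}\Res\big(\overline{e_x}\,Re_y\big).
\]
\end{prop}

\begin{proof}
For $a$ as above, homogeneous of degree $k$, and for $w_n>0$, put
\[
F_a(w)=(2\pi)^{-d}\int_{|\xi|>1}a\,\overline{e_w}\,d\xi .
\]
Then $F_{1/(2|\xi|)}-\Gamma$ is entire, $\partial_jF_a=F_{i\xi_ja}$ for $j<n$, and $\partial_nF_a=-F_{|\xi|a}$. By differentiation and by integration along vertical segments, every $F_a$ therefore continues harmonically to the complement of the half-line $\{w'=0,\ w_n\le0\}$. A change of variables gives
\[
t^{k+d}F_a(tw)=F_a(w)+(2\pi)^{-d}\int_{t<|\xi|<1}a\,\overline{e_w}\,d\xi .
\]
Expanding the exponential, we obtain two facts.
\begin{enumerate}
\item[(a)] $F_a(tw)$ is a meromorphic function of $t$ plus $-(2\pi)^{-d}\log t\,\Res(a\,\overline{e_{tw}})$.
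\item[(b)] $\partial^\alpha F_a(w)=O\big(1+|w|^{-k-d-|\alpha|}|\log|w||\big)$ as $w\to0$ with $w_n\ge-|w|/2$.
\end{enumerate}

Let $R^M$ be the part of $R$ that lowers the degree by at most $M$, and set
\[
H^M(x,y)=(2\pi)^{-d}\int_{|\xi|>1}\overline{e_x}\,R^Me_y\,d\xi .
\]
This is a finite sum of terms $y^\alpha F_a(x-y^*)$. For small $r$, it is thus defined and harmonic in $x$ for $x\in\overline{\Omega^r}$ and $y\in\cC\cap B_r$. In this region $|x-y^*|$ is comparable to $|x|+|y|$, and (b) applies.

We evaluate $\Gamma(x-y)-H^M(x,y)$ at $x_n=\phi(x')$, recalling that $\Gamma(x-y)$ equals $F_{1/(2|\xi|)}(x'-y',y_n-x_n)$ up to an entire function. We expand in $x_n$ about $0$ to order $M$, and we replace $\phi$ by its Taylor polynomial of degree $M+1$. By integration by parts, multiplication by $x_j$ acts under the integral as $i\partial_{\xi_j}$, up to an entire function of $(x',y)$. So the expansion produces the two sides of \eqref{ray}, applied to $e_y$, and all terms that lower the degree by at most $M$ cancel. What is left consists of an entire function, terms $y^\alpha F_a$ with $|\alpha|-\deg a>M$, and Taylor remainders. By (b) and $\phi=O(|x'|^2)$, all of these have bounded derivatives in $(x',y)$ up to order $M-n$.

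Now $H+H^M$ is harmonic in $x$ and equals $H^M-\Gamma$ on $\Sigma$. Its $y$-derivatives are bounded for $r/2\le|x|\le r$ and small $y\in\cC$, by Lemma \ref{kernel}. We apply the maximum principle and the Schauder estimates to these $y$-derivatives. It follows that $H+H^M$ has bounded derivatives up to order $M-n-2$ for small $x\in\Omega$ and $y\in\cC$. So for $X,Y\in\cC$, the expansion of $(H+H^M)(tX,tY)$ contains no term $t^j\log t$ with $j\le M-n-2$. We compare \eqref{exp} with (a) and let $M\to\infty$.
\end{proof}

Give the weight $k-1$ to the Taylor coefficients of $\phi$ of degree $k$. By Proposition \ref{res}, each Taylor coefficient of $b$ of degree $j$ is a polynomial in those of $\phi$, homogeneous of weight $j+n-2$. In particular,
\begin{equation}\label{beta}
\beta:=\partial_{x_n}\partial_{y_n}b(0,0)=(2\pi)^{-d}\Res\big(|\xi|\,R|\xi|\big)
\end{equation}
has weight $n$. For $n=3$, we write $z=x_1+ix_2$ and $\phi=\sum a_{jk}z^j\bar z^k$. The following lemma is proved in the Appendix.

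\begin{lem}\label{comp}
Let $n=3$. If $a_{11}=0$, then $\beta=a_{22}/(2\pi)$. If $a_{11}=a_{21}=0$, $a_{20}=1$, and $b=0$, then
\begin{equation}\label{key}
a_{22}=0,\qquad 33\,a_{31}+45\big(\overline{a_{31}}+|a_{30}|^2\big)=238 .
\end{equation}
\end{lem}

\subsection{The logarithmic term}

\begin{proof}[Proof of Theorem \ref{T4} (i) and (ii)]
(i) If $b=0$, then $\fL$ does not depend on $\tau$, and the assertions follow. Conversely, let $\Sigma$ be log-free, let $\go=0$, and take a ball for $\Omega'$. For fixed $\e_2$, distinct monomials in $(\e_1,\tau)$ give distinct terms $\e_1^j\log^k\e_1$. Hence $\partial_\tau\fU=0$ on a connected neighborhood of $0$, which can be chosen independent of $\gi$.

Fix a point $(\be,\tau)$ of this neighborhood, with $\be$ admissible and so small that $\overline{\omega_\be}$ lies in a closed ball $Q\subset\Omega\setminus\Omega'$ on which $b$ is harmonic. Put $\mu=\mu[\be,\tau]$ and $\mu'=\partial_\tau\mu$. Then
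\begin{equation}\label{mup}
\fL(\nu,\mu')=-\langle\nu\otimes\mu,\partial_\tau K\rangle\qquad\forall\nu\in\cM .
\end{equation}
By \eqref{Udef}, $v_\be[\mu']$ vanishes in $\Omega'$, and hence in the connected set $\Omega\setminus Q$. So $\mu'$ is the Laplacian of a function supported in $\ell_\be^{-1}(Q)$, and it annihilates all functions harmonic near that ball. Taking $\nu=\mu'$ in \eqref{mup}, we get $\fL(\mu',\mu')=0$, and so $\mu'=0$. Thus $\langle\nu\otimes\mu,\partial_\tau K\rangle=0$ for all $\nu$. As $\gi$ varies, $\mu$ runs over a dense subset of $\cM$, and $\cM$ contains $C^\infty_c(\omega)$. Therefore $b=0$ on $\omega_\be\times\omega_\be$, and $b$ vanishes identically.

(ii) For the given data, $\mu[0]$ is the equilibrium distribution of $\overline\omega$, of mass $\capa(\overline\omega)>0$. Since $b$ vanishes on $\Sigma$ in each variable, $\partial_\tau K[0]=B(0,p,p)=\beta p_n^2$. By \eqref{mup}, $\partial_\tau\mu[0]=-\beta p_n^2\capa(\overline\omega)\,\mu[0]$. The formula for $\partial_\tau\fU[0]$ follows from \eqref{Udef}. Note that $\partial_{y_n}G(\cdot,0)>0$ by Hopf's lemma.

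We show that the polynomial $\beta$ is not zero. If $n$ is odd, take $\phi=|x'|^{n+1}$. Only $R_1$ contributes to \eqref{beta}. We have $\Delta|\xi|^a=a(a+n-3)|\xi|^{a-2}$, and this factor is nonzero for odd $a$. So $\phi(i\partial)|\xi|$ is a nonzero multiple of $|\xi|^{-n}$, and $\beta\ne0$. If $n$ is even, take $\phi=\operatorname{Re}(x_1+ix_2)^k$ with $k=n/2+1$. Only $R_2$ contributes, and integration by parts gives
\[
\beta=(2\pi)^{-d}\int_{S^{d-1}}\big(\phi(\partial)|\xi|\big)^2d\sigma,\qquad \phi(\partial)|\xi|=\phi(\xi)|\xi|^{1-2k}\prod_{j=0}^{k-1}(1-2j).
\]
Hence $\beta>0$.

Let $n=3$. Under a M\"obius map, $\beta$ is multiplied by $|\mathsf M'(0)|^{-3}$, by Lemma \ref{inv}, and it is classical that $W$ transforms in the same way. So we may assume that $\mathsf H(0)=0$, that is, $a_{11}=0$. Now $W(0)$ is $\frac12\Delta^2\phi(0)$ plus a symmetric cubic form in the principal curvatures, and this form vanishes when they are opposite. Thus $W(0)=32a_{22}=64\pi\beta$ by Lemma \ref{comp}.
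\end{proof}

\subsection{Rigidity in dimension three}

\begin{proof}[Proof of Theorem \ref{T4} (iii)]
For a plane we have $b=0$, by reflection. By Lemma \ref{inv}, the same holds for a sphere. Conversely, suppose that $b=0$ and that $\Sigma$ is neither a plane nor a sphere near $0$. Then there is an open set $\Sigma'\subset\Sigma$ of nonumbilic points, as close to $0$ as we wish. By Lemma \ref{inv}, $b^P=0$ for $P\in\Sigma'$.

\medskip\noindent{\it First step: normal form.}
A conformal vector field $(V',V_3)$ changes a graph at the rate $V_3-V'\cdot\nabla\phi$. These variations span, over $\mathbb C$, the same space as $1$, $\phi_z$, $\phi_{\bar z}$, the four functions
\begin{align*}
Z_1&=z+2\phi\phi_{\bar z}, & Z_2&=z\phi_z-\tfrac12\phi,\\
Z_3&=z\phi-z^2\phi_z+\phi^2\phi_{\bar z}, & Z_4&=-z\bar z+\phi^2-2\phi(z\phi_z+\bar z\phi_{\bar z}),
\end{align*}
and the conjugates of $Z_1,Z_2,Z_3$. Here $Z_1$ comes from rotations about horizontal axes, $Z_2$ from dilations and rotations about the vertical axis, and $Z_3,Z_4$ from the fields $2(c\cdot x)x-|x|^2c$.

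We move $P\in\Sigma'$ to the origin by a rigid motion. Using in turn the transformations associated with $Z_4$, $Z_2$, and $Z_3$, we arrange that $a_{11}=0$, $a_{20}=1$, and $a_{21}=0$. This is the classical normal form of conformal surface theory (see \cite{CSW}). After shrinking $\Sigma'$, the normalizing M\"obius map depends smoothly on $P$, so the $a_{jk}$ become smooth functions on $\Sigma'$. We write $\theta=a_{30}$, $\sigma=a_{31}$, $q=a_{40}$, and $\varrho=|\theta|^2$. By Lemmas \ref{inv} and \ref{comp}, at every point of $\Sigma'$,
\begin{equation}\label{key2}
a_{22}=0,\qquad \sigma\in\R,\qquad 78\sigma+45\varrho=238 .
\end{equation}

\medskip\noindent{\it Second step: moving the base point.}
The normal forms at two nearby points differ by a M\"obius map close to the identity. So the derivative of $\phi$ along a tangent vector of $\Sigma'$ is a combination of the ten variations above. The coefficients of $\phi_z$ and $\phi_{\bar z}$ are the components of that vector in the normalized coordinates. Let $\cD$ be the complex vector field for which they equal $1$ and $0$. The terms of degree at most $2$ in $\phi$, and the terms $z^2\bar z$ and $z\bar z^2$, do not depend on $P$. These conditions determine the other eight coefficients:
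\[
\cD\phi=\phi_z-2Z_1-\tfrac34\theta\,(3Z_2+\bar Z_2)+(8-3\sigma)\bar Z_3 .
\]
Note that $3Z_2+\bar Z_2=\sum(3j+k-2)a_{jk}z^j\bar z^k$, and that $\bar Z_3=\sum(1-k)a_{jk}z^j\bar z^{k+1}$ up to terms of degree at least $5$. The coefficients of $z^3$ and $\bar z^3$ give
\begin{equation}\label{D1}
\cD\theta=4q-\tfrac{21}4\theta^2,\qquad \cD\bar\theta=4\sigma-16-\tfrac34\varrho .
\end{equation}
Those of $z^2\bar z^2$, $z\bar z^3$, $z^3\bar z$, and $\bar z^4$ give
\begin{align*}
0&=3a_{32}-12\bar\theta, & \cD\sigma&=2a_{23}-3\sigma\theta,\\
\cD\sigma&=4a_{41}-9\sigma\theta, & \cD\bar q&=a_{14}-20\bar\theta-\tfrac32\theta\bar q-2(8-3\sigma)\bar\theta .
\end{align*}
Eliminating $a_{23}=\overline{a_{32}}$ and $a_{14}=\overline{a_{41}}$, we obtain
\begin{equation}\label{D2}
\cD\sigma=(8-3\sigma)\theta,\qquad \cD\bar q=\big(\tfrac{15}2\sigma-34\big)\bar\theta-\tfrac32\theta\bar q .
\end{equation}

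\medskip\noindent{\it Last step: the system has no solution.}
If $\theta$ vanishes identically, then \eqref{D1} gives $\sigma=4$, which contradicts \eqref{key2}. So we may assume that $\theta\ne0$ on $\Sigma'$. By \eqref{D1}, we have $\cD\varrho=4q\bar\theta+(4\sigma-16-6\varrho)\theta$. By \eqref{key2} and \eqref{D2}, we also have $\cD\varrho=-\frac{26}{15}(8-3\sigma)\theta$. Hence
\[
4\bar q\theta=f\bar\theta,\qquad\text{where } f=(508-138\sigma)/15 .
\]
In particular, $16|q|^2=f^2$ and $4\bar q\theta^2=f\varrho$. We apply $\cD$ to the identity $4\bar q\theta=f\bar\theta$ and use \eqref{D1} and \eqref{D2}:
\[
(30\sigma-136)\varrho-\tfrac32f\varrho+f^2-\tfrac{21}4f\varrho=f\big(4\sigma-16-\tfrac34\varrho\big)-\tfrac{46}5(8-3\sigma)\varrho .
\]
Substituting $f$ and $\varrho=(238-78\sigma)/45$, we arrive at
\[
(508-138\sigma)(272-42\sigma)+(238-78\sigma)(12\sigma-312)=0 .
\]
The left-hand side equals $14000$ at $\sigma=8/3$. So it is a nonzero polynomial, and $\sigma$ is locally constant and different from $8/3$. This contradicts the first equation in \eqref{D2}.
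\end{proof}

\section{Conclusions}\label{S6}

Among smooth boundaries, the expansions of Theorems \ref{T1} and \ref{T2} hold exactly for the real analytic ones. Curvature does not change their form in the plane, and it adds the single variable $\e_1^n\e_2^{n-2}\log\e_1$ in higher dimensions. In $\R^3$ this variable is absent only for planes and spheres. For $n\ge4$, we have shown that it is absent for planes and spheres and present for generic boundaries. Whether other log-free hypersurfaces exist in those dimensions is left open. By Proposition \ref{res}, this is a question about an explicit system of polynomial equations in the Taylor coefficients of $\phi$.

\appendix
\section{Proof of Lemma \ref{comp}}

Let $\zeta=\xi_1-i\xi_2$. Then $N=(\zeta\bar\zeta)^{1/2}$, and $z^j\bar z^k$ acts as $(2i)^{j+k}\partial_\zeta^j\partial_{\bar\zeta}^k$. The residue of $\zeta^s\bar\zeta^{s'}$, with $s-s'\in\mathbb Z$, is $2\pi$ if $s=s'=-1$ and zero otherwise. We write $[s]_j=s(s-1)\cdots(s-j+1)$.

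A monomial $a_{j_1k_1}\cdots a_{j_mk_m}$ can occur in \eqref{beta} only if $\sum j_l=\sum k_l=(m+3)/2$. If $a_{11}=0$, this leaves only $a_{22}$, and
\[
\beta=(2\pi)^{-1}(2i)^4[\tfrac12]_2^2\,a_{22}=a_{22}/(2\pi).
\]

Now let $a_{11}=a_{21}=0$ and $b=0$. Then $a_{22}=0$. The numbers
\[
I_c=(2\pi)^{-1}\Res\big(\zeta^{2-c}|\xi|\,R(\zeta^c|\xi|)\big),\qquad c=0,1,
\]
are multiples of fourth derivatives of $b$, so they vanish. We compute $3I_0+5I_1$. A monomial of order $m$ can occur only if $\sum j_l=(m+7)/2$ and $\sum k_l=(m+3)/2$. The candidates are
\[
a_{42};\qquad a_{20}a_{02}a_{31},\quad a_{20}^2a_{13},\quad a_{20}a_{30}a_{03};\qquad a_{20}^3a_{02}^2 .
\]
They carry the factor $(2i)^{m+5}$, which we omit until the end.

\medskip\noindent{\it Order $1$.} The term $a_{42}$ drops out, because $3[\frac12]_4+5[\frac32]_4=0$.

\medskip\noindent{\it Order $3$.} Label the three factors $\phi$ in each term of $R_3$ from left to right by $(j_l,k_l)$, $l=1,2,3$. Each contribution is the product of a factor from $\zeta$ and a factor from $\bar\zeta$. For $\phi^3N^2$, these factors are $\frac{45}{16}$ and $-\frac38$. For $\phi^2N^2\phi$, they are $\frac{45}{16}$ and $-\frac38(1-\frac23k_3)$. The mean of $k_3$ over the orderings is $1$, so these two terms of $R_3$ cancel. For $\phi N\phi N\phi$, the factors are $U=3S_{1/2}(j)+5S_{3/2}(j)$ and $V=S_{1/2}(k)$, where
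\[
S_s(j)=[s]_{j_3}\,[s+\tfrac12-j_3]_{j_2}\,[s+1-j_2-j_3]_{j_1}.
\]
The orderings with $UV\ne0$ are the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{monomial}&\text{ordering}&U&V&\text{total}\\\hline
a_{20}a_{02}a_{31}&(02,20,31)&3&-1/8&\\
&(31,20,02)&15/4&1/8&\\
&(02,31,20)&9/2&-1/4&-33/32\\\hline
a_{20}^2a_{13}&(13,20,20)&15/4&-3/8&-45/32\\\hline
a_{20}a_{30}a_{03}&(03,20,30)&3&-3/8&\\
&(03,30,20)&9/2&-3/8&\\
&(30,20,03)&15/4&3/8&-45/32
\end{array}
\]

\medskip\noindent{\it Order $5$.} Here $\phi$ may be replaced by $\partial_\zeta^2+\partial_{\bar\zeta}^2$. We write
\[
R_m(\zeta^c|\xi|)=\sum_{j+l=m}f_{jl}\,\zeta^{c+m/2-2j}\,\bar\zeta^{m/2-2l}.
\]
The recursion \eqref{rec} becomes
\[
f_{jl}=\sum_{j',l'}\frac{(-1)^{m-j'-l'-1}}{(j-j')!\,(l-l')!}\,[c+\tfrac m2-2j']_{2(j-j')}\,[\tfrac m2-2l']_{2(l-l')}\,f_{j'l'} .
\]
The sum runs over $0\le j'\le j$ and $0\le l'\le l$ with $j'+l'<m$, and $f_{00}$ is read as $1$ for odd $m$ and as $0$ for even $m$. We find:
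\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccccc}
jl&10&01&20&11&02&30&21&12&31&22&32\\\hline
c=0&-\frac14&-\frac14&-\frac12&0&-\frac12&-\frac{175}{64}&\frac3{64}&\frac3{64}&\frac{13}{16}&0&\frac{61}{512}\\
c=1&\frac34&-\frac14&0&-\frac12&-\frac12&-\frac{15}{64}&-\frac{13}{64}&-\frac{45}{64}&-\frac78&0&-\frac{227}{512}
\end{array}
\]
(As a check, $c=2$ gives $f_{32}=\frac{61}{512}$ again, as the symmetry of $b$ requires.) The coefficient of $a_{20}^3a_{02}^2$ is therefore $3\cdot\frac{61}{512}-5\cdot\frac{227}{512}=-\frac{119}{64}$.

Restoring the factors $(2i)^8=256$ and $(2i)^{10}=-1024$, we obtain
\[
3I_0+5I_1=-8\Big(33\,a_{20}a_{02}a_{31}+45\,\big(a_{20}^2a_{13}+a_{20}a_{30}a_{03}\big)-238\,a_{20}^3a_{02}^2\Big).
\]
For $a_{20}=1$, this gives \eqref{key}.\qed

\small
\begin{thebibliography}{99}

\bibitem{AC} Aguilar, J., Combes, J.~M., 1971. A class of analytic perturbations for one-body Schr\"odinger Hamiltonians. Comm. Math. Phys. 22, 269--279.

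\bibitem{BDDM} Bonnaillie-No\"el, V., Dalla Riva, M., Dambrine, M., Musolino, P., 2018. A Dirichlet problem for the Laplace operator in a domain with a small hole close to the boundary. J. Math. Pures Appl. 116, 211--267. arXiv:1612.05115.

\bibitem{BDDM2} Bonnaillie-No\"el, V., Dalla Riva, M., Dambrine, M., Musolino, P., 2021. Global representation and multiscale expansion for the Dirichlet problem in a domain with a small hole close to the boundary. Comm. Partial Differential Equations 46, 282--309.

\bibitem{Bo} Boutet de Monvel, L., 1969. Op\'erateurs pseudo-diff\'erentiels analytiques et probl\`emes aux limites elliptiques. Ann. Inst. Fourier 19~(2), 169--268.

\bibitem{CSW} Cairns, G., Sharpe, R., Webb, L., 1994. Conformal invariants for curves and surfaces in three dimensional space forms. Rocky Mountain J. Math. 24, 933--959.

\bibitem{CDDM} Costabel, M., Dalla Riva, M., Dauge, M., Musolino, P., 2017. Converging expansions for Lipschitz self-similar perforations of a plane sector. Integral Equations Operator Theory 88, 401--449.

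\bibitem{CDDM2} Costabel, M., Dalla Riva, M., Dauge, M., Musolino, P., 2024. Dirichlet problem on perturbed conical domains via converging generalized power series. arXiv:2408.02387.

\bibitem{CS} Craig, W., Sulem, C., 1993. Numerical simulation of gravity waves. J. Comput. Phys. 108, 73--83.

\bibitem{En} Engli\v s, M., 2015. Boundary singularity of Poisson and harmonic Bergman kernels. J. Math. Anal. Appl. 429, 233--272. arXiv:1503.06440.

\bibitem{La} Lanza de Cristoforis, M., 2008. Asymptotic behavior of the solutions of the Dirichlet problem for the Laplace operator in a domain with a small hole. A functional analytic approach. Analysis (Munich) 28, 63--93.

\bibitem{MNP} Maz'ya, V., Nazarov, S., Plamenevskij, B., 2000. Asymptotic theory of elliptic boundary value problems in singularly perturbed domains. Vol.~I. Birkh\"auser, Basel.

\bibitem{MN} Morrey, C.~B., Nirenberg, L., 1957. On the analyticity of the solutions of linear elliptic systems of partial differential equations. Comm. Pure Appl. Math. 10, 271--290.

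\bibitem{Po} Ponge, R., 2013. The logarithmic singularities of the Green functions of the conformal powers of the Laplacian. arXiv:1306.3104.

\bibitem{SZ} Sj\"ostrand, J., Zworski, M., 1991. Complex scaling and the distribution of scattering poles. J. Amer. Math. Soc. 4, 729--769.

\end{thebibliography}
\end{document}
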